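\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Prop}{Prop}
\DeclareMathOperator{\Mod}{Mod}
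\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Dsing}{DSing}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\RFuk}{RFuk}
\DeclareMathOperator{\Fuk}{Fuk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\colim}{colim}

\title[Normal crossings surfaces and Rabinowitz Fukaya categories]{Normal crossings surfaces, open books, and Rabinowitz Fukaya categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a proper normal crossings surface $X$ with graph-like singular locus and orientable dual complex, Pascaleff and Sibilla construct a graph manifold $M$ and conjecture that its Rabinowitz Fukaya category is the singularity category of $X$. We prove this conjecture, corrected by a $B$-field that cannot in general be omitted. The equivalence holds for every graded Liouville filling of $M$ over which the $B$-field extends, and we show that such a filling exists if other boundary components are allowed. For Weinstein fillings the Rabinowitz category is that of Ganatra--Gao--Venkatesh, and for other fillings we define it by Efimov's formula. The proof uses an open book on $M$ and does not require a mirror of the filling. We also compute the Rabinowitz Fukaya categories of complements of nodal curves in K3 and abelian surfaces.
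\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a proper normal crossings surface over $k=\mathbb{C}$. We assume that its singular locus is connected and \emph{graph-like}: it is a union of projective lines, each passing through exactly two triple points. The lines and triple points form a trivalent graph $G$ without loops. If the line $C_e$ of an edge $e$ lies on the sheets $X_1$ and $X_2$, we put
\begin{equation}
n_e=(C_e)^2_{X_1}+(C_e)^2_{X_2}+2 .
\end{equation}
Our aim is a symplectic description of the singularity category $\Dsing(X)=\Coh(X)/\Perf(X)$. All categories are $k$-linear and $\Z$-graded, and we always pass to idempotent-complete stable envelopes.

Pascaleff and Sibilla \cite{PS22} proved that $\Dsing(X)$ is glued from copies of $\MF(\bA^3,xyz)$, one for each vertex of $G$. The integers $\bn=(n_e)$ prevent the gluing from being $2$-periodic, so the mirror cannot in general be a Riemann surface. They proposed the following replacement. Let $\Sigma$ be a closed surface with a pants decomposition of type $G$. Cut the unit canonical bundle of $\Sigma$ along the torus over each cuff, and reglue with a shear of size $n_e$. This gives a graph manifold $M=M(\bn)$. Their main conjecture \cite[Conjectures 1.5 and 6.8]{PS22} identifies $\Dsing(X)$ with the graded Rabinowitz Fukaya category of $M\times\mathbb{R}$. Since that category is defined using a filling of $M$, the conjecture contains three questions.
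\begin{enumerate}
\item Does $M$ have a filling compatible with its grading?
\item Is the Rabinowitz Fukaya category independent of the filling?
\item Is it equivalent to $\Dsing(X)$?
\end{enumerate}
Positive answers to the first two are assumed in \cite[\S6.1]{PS22}. Our main result treats all three.

\begin{theorem}\label{thm:main}
Let $X$ be as above, with orientable dual intersection complex. There is a class $b_X\in H^2(M;k^\times)$ with the following properties.
\begin{enumerate}
\item If $U$ is any graded Liouville filling of $M$, and $b\in H^2(U;k^\times)$ is any $B$-field restricting to $b_X$, then
\begin{equation}
\RFuk(M;U,b)\simeq\Dsing(X).
\end{equation}
\item Such a pair $(U,b)$ exists. If all $n_e\le0$, there is one with $U$ Weinstein.
\item Whenever $U$ is Weinstein, $\RFuk(M;U,b)$ is the Rabinowitz Fukaya category of $U$ defined by Ganatra--Gao--Venkatesh \cite{GGV}, twisted by $b$.
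\end{enumerate}
\end{theorem}

The terms in the theorem need some explanation. A \emph{filling} is a Liouville domain having $M$ as one of its boundary components. The contact structure on $M$ is supported by an explicit open book with page $F$. Place a stop along $F$, and let $\cD$ be the category generated by its linking discs. We define
\begin{equation}\label{eq:def}
\RFuk(M;U,b)=\Prop(\cD)/\Perf(\cD),
\end{equation}
where $\Prop$ denotes the modules whose values have finite-dimensional total cohomology. This is Efimov's formula for the punctured neighborhood of infinity \cite{Efi}. Morphisms between Lagrangians are the cone of the continuation map from negative to positive wrapping at $M$ (Remark \ref{rem:cone}). When $U$ is not Weinstein, we do not compare \eqref{eq:def} with the $A_\infty$ model of \cite{GGV}, and we do not claim that Lagrangians generate it.

Both adjustments to the conjecture are forced. Some surfaces $X$ require a nontrivial $B$-field (Remark \ref{rem:bfield}). For others, $M$ has no graded filling with connected boundary, and hence no graded Weinstein filling (Remark \ref{rem:nofill}).

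\subsection{Smooth and nodal divisors}
The computation behind Theorem \ref{thm:main} applies to every $M(\bn)$, whether or not it comes from a surface $X$. In particular it applies to the boundary of a divisor complement in a K3 or abelian surface. In the next statement $\RFuk(U)$ is the category of \cite{GGV}, with no $B$-field. By $\Fuk(\Sigma)$ we mean the pants model for the Fukaya category from \cite{PS21}, that is, the $2$-periodic gluing of copies of $\MF(\bA^3,xyz)$.

\begin{theorem}\label{thm:nodal}
\leavevmode
\begin{enumerate}
\item Let $\Sigma$ have genus at least two. For every graded Weinstein filling $U$ of its unit canonical bundle, $\RFuk(U)\simeq\Fuk(\Sigma)$.
\item Let $Z$ be a nodal ample curve in a K3 or abelian surface $V$, with smoothing $\Sigma$. Assume that $|Z|$ is base point free and that no node separates $Z$. Then $\RFuk(V\setminus Z)$ is a Pascaleff--Sibilla gluing, with $n_e=1$ on the vanishing cycles and $n_e=0$ elsewhere. It has an autoequivalence $\Lambda$, an isomorphism $\id\simeq\Lambda^{-1}[2]$, and a natural transformation $\eta:\id\to\Lambda$. The localization $\RFuk(V\setminus Z)[\eta^{-1}]$ is the quotient of $\Fuk(\Sigma)$ by one rank one brane on each vanishing cycle.
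\end{enumerate}
\end{theorem}

Part (1) is the $k$-linear form of \cite[Conjecture 1.3]{PS22} for curves. The quotient in part (2) is Jeffs' model for the Fukaya category of a nodal curve \cite{Jef}. So (2) gives the localization predicted in the first half of \cite[Conjecture 6.14]{PS22}, the nodal version of a conjecture of Lekili and Ueda. We do not address the mirror threefold predicted in the second half.

Earlier equivalences of this kind start from a mirror of the filling. If $\cW(U)\simeq\Coh(X)$, with $U$ Weinstein and $X$ proper, then $\RFuk(U)\simeq\Dsing(X)^{\mathrm{op}}$ by \cite[Corollary 1.2]{GGV}. This covers toric boundary divisors \cite{GS}, the K3 examples of Lekili--Ueda \cite{LU}, and the unions of log Calabi--Yau surfaces with split mixed Hodge structure of Hacking--Keating \cite{HK}. Those results concern particular fillings and require $X$ to be Calabi--Yau. Related work includes a comparison with singularity categories under a Koszul duality hypothesis \cite{GG}, and the study of Rabinowitz Floer homology of Legendrians in prequantization bundles \cite{BKK}.

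\subsection{Techniques: open books, monads, and rigidity}
The linking discs are encoded by a monad $T$ on $\cW(F)$. By a theorem of Sylvan \cite{Syl}, $T$ is the cone of a map from the inverse monodromy to the identity. This map and the multiplication on $T$ count holomorphic discs in the unknown filling. We show that, for our open book, algebra determines them. The surface $F$ is mirror to a noncommutative trivalent curve, and $T$ localizes over this curve. Near each vertex, $T$ is determined by a single Massey product. Properness of $\cD$ forces that product to be nonzero, and $\MF(\bA^3,xyz)$ results.

Describing a singularity category by inverting a natural transformation goes back to Seidel \cite{Sei}; see also \cite{KS}. Noncommutative nodal mirrors of punctured surfaces are due to Burban--Drozd \cite{BD} and Lekili--Polishchuk \cite{LP}. Our rigidity lemma is a variant of the classification of $A_\infty$ structures in \cite{AAEKO}, and its proof uses a DG algebra of the kind studied by Christ \cite{Chr}. Our fillings are obtained from McDuff's domain \cite{McD} by a four-dimensional version of a surgery on geodesic flows, for which see Salmoiraghi \cite{Sal} and the references there.

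Section \ref{sec:B} gives a normal form for $\Dsing(X)$ and proves the rigidity lemma. Section \ref{sec:A} constructs the open books and fillings. Section \ref{sec:page} describes the page and its monodromy algebraically. Section \ref{sec:descent} computes $\RFuk$ by descent, and Section \ref{sec:nodal} treats divisor complements.

\section{The vertex category and its gluings}\label{sec:B}

From now on $G$ is a finite connected trivalent graph without loops. Orient its edges so that no vertex is a source or a sink. To do so, join a new vertex to all the old ones and follow an Eulerian circuit. At each vertex one edge, the \emph{waist}, is directed differently from the other two, the \emph{legs}. Let $J(G)$ be the category whose objects are the vertices and edges, with an arrow $v\to e$ for each flag.

\subsection{A normal form for the descent diagram}
Let $\cV=\MF(\bA^3,xyz)$, with periodicity element $u$ of degree $2$, and let $\cE=\Perf k[x^{\pm1},u^{\pm1}]$. At each vertex assign $x$ to the waist and $y,z$ to the legs, and write $x_{v,e}$ for the coordinate assigned to a flag. Let $\{f,f'\}$ denote the rank one factorization in which $f$ maps the even generator to the odd one. The category $\cV$ is generated by
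\begin{equation}
P_1=\{z,xy\},\qquad P_2=\{xz,y\},
\end{equation}
which correspond to $\cO_{z=0}$ and $\cO_{y=0}[1]$ \cite{AAEKO}. Inverting $x_{v,e}$ and applying Kn\"orrer periodicity gives a $2$-periodic functor $\cV\to\cE$. We fix its shift by requiring that $P_1\oplus P_2$ go to a free module generated in even degree.

Given integers $\bn=(n_e)$ and nonzero scalars $\beta=(\beta_e)$, let $\cC(\bn,\beta)$ be the homotopy limit over $J(G)$ in which, for an edge $e$ from $v$ to $v'$, the two copies of $\cE$ are identified by
\begin{equation}\label{eq:gluing}
x_{v',e}=x_{v,e}^{-1},\qquad u_{v'}=\beta_e\,x_{v,e}^{n_e}\,u_v .
\end{equation}
An autoequivalence of $\cE$ that preserves the free module is determined by its action on $k[x^{\pm1},u^{\pm1}]$ \cite[Proposition 4.11]{PS22}. Since $J(G)$ has no composable nonidentity arrows, a diagram of this kind can therefore be recognized from the formulas \eqref{eq:gluing} on cohomology. The pants model $\Fuk(\Sigma)$ is $\cC(\mathbf0,\mathbf1)$.

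\begin{proposition}\label{prop:B}
For $X$ as in Theorem \ref{thm:main}, and a suitable labeling of the legs, there is $\beta$ with $\Dsing(X)\simeq\cC(\bn,\beta)$.
\end{proposition}

\begin{proof}
By \cite[\S4.4, Theorem 4.16]{PS22}, $\Dsing(X)$ is such a limit, with gluings $(x,u)\mapsto(\alpha_ex^{-1},\beta_ex^{n_e}u)$ up to shift. Rescaling the coordinate at one end of each edge makes $\alpha_e=1$ and only changes $\beta$.

Orient the dual complex. Each oriented edge then has a sheet of $X$ on its left and one on its right. Label the legs so that $\{z=0\}$ lies to the left of the waist. Then $\{z=0\}$ lies to the left of both edges it contains, and $\{y=0\}$ lies to the right of both edges it contains. With our normalization, both ends of any edge send the structure sheaf of its left sheet to the free module. So no shift occurs.
\end{proof}

\subsection{Recognizing the vertex category}
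Let $E$ be the algebra of the quiver with vertices $P_1,P_2$, arrows
\begin{equation}
P_1\xrightarrow{a_0}P_2\xrightarrow{a_1}P_2\xrightarrow{a_2}P_1\xrightarrow{a_3}P_1,
\end{equation}
and relations $a_{i+1}a_i=0$ for $i\in\Z/4$. Its center is $k[x,y,z]/(xy,yz,zx)$, where $x=a_2a_0+a_0a_2$, $y=a_3$ and $z=a_1$. The periodic complex of projective $E$-modules with differentials $a_i$ is exact. Hence the modules $\operatorname{coker}a_i$ are not perfect. One has $H^*\End_\cV(P_1\oplus P_2)=E[u^{\pm1}]$, with $a_0=\operatorname{diag}(1,x)$ and $a_2=\operatorname{diag}(x,1)$ \cite{AAEKO}.

A \emph{marked algebra} is a DG category $B$ with two objects, together with an isomorphism $H^*B\cong E[q]$, where $q$ is central of degree $-2$. We do not assume that $B$ is $k[q]$-linear. Choose cocycles representing the $a_i$. As $H^{-1}B=0$, there are cochains $a_i'$ and $a_i''$ of degrees $-1$ and $-2$ with
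\begin{equation}\label{eq:massey}
da_i'=a_{i+1}a_i,\qquad da_i''=a_{i+2}a_i'-a_{i+1}'a_i .
\end{equation}
Then
\begin{equation}
Q_i=a_{i+3}a_i''+a_{i+1}''a_i-a_{i+2}'a_i'
\end{equation}
is a cocycle of degree $-2$, and $a_iQ_i-Q_{i+1}a_i=d(a'_{i+3}a_i''-a''_{i+2}a_i')$. The endomorphism rings of $P_1$ and $P_2$ in $E$ are $k[x,y]/(xy)$ and $k[x,z]/(xz)$. So this relation gives
\begin{equation}
[Q_i]=(\kappa+h_ia_i+a_{i-1}h_{i-1})\,q
\end{equation}
for a single scalar $\kappa$ and elements $h_i\in E$ going in the direction opposite to $a_i$. The scalar $\kappa$ is the constant term of a fourfold Massey product and does not depend on the choices. After subtracting a cocycle representing $h_iq$ from $a''_{i+1}$ for each $i$, we may and do assume that $[Q_i]=\kappa q$.

\begin{lemma}\label{lem:rigid}
\leavevmode
\begin{enumerate}
\item There is a marked algebra $\Gamma$ with a quasi-isomorphism, compatible with markings, to every marked algebra having $\kappa=1$.
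\item There is an equivalence $\Perf\Gamma[q^{-1}]\simeq\cV$ that is the identity on $E$ and sends $q$ to $-u^{-1}$.
\item If $\kappa=0$, any five consecutive terms of the periodic complex lift to a twisted complex over $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma_0$ be the free DG category with objects $\Z/4$, generators $a_i,a_i',a_i''$ going from $i$ to $i+1,i+2,i+3$, and differential \eqref{eq:massey}. It is the fourfold cyclic cover of the cobar construction that computes $\Ext_{k[t]/t^4}(k,k)$, where $\deg t=1$. The periodic resolution of $k$ shows that $H^*\Gamma_0$ has basis $Q_i^j$, $a_iQ_i^j$ for $j\ge0$.

Form $\Gamma$ by identifying the objects $0=3$ and $1=2$, and freely adjoining primitives of $Q_0-Q_3$ and $Q_1-Q_2$. This is the homotopy pushout of
\begin{equation}
\Gamma_0\longleftarrow\coprod_{i\in\Z/4}k[Q_i]\longrightarrow k[Q]\sqcup k[Q].
\end{equation}
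Now $H^*\Gamma_0$ is free over the $k[Q_i]$ on either side, with basis the identities and the $a_i$. The word length filtration of the amalgamated product therefore shows that $H^*\Gamma$ is spanned by the products of powers of $Q$ with words in the $a_i$ that contain no $a_{i+1}a_i$. If $B$ has $\kappa=1$, our choices define a DG functor $\Gamma\to B$. It sends this spanning set to a basis of $E[q]$, so it is a quasi-isomorphism. This proves (1).

For (2), take $B=\tau_{\le0}\End_\cV(P_1\oplus P_2)$. Let $\sigma$ send the odd generator to the even one, and let $\sigma^*$ do the reverse. Suppressing powers of $u$, a solution of \eqref{eq:massey} is
\[
a_0'=a_1'=\sigma,\quad a_2'=a_3'=\sigma^*,\quad a_0''=a_2''=0,\quad a_1''=\operatorname{diag}(-1,0),\quad a_3''=\operatorname{diag}(0,-1).
\]
It gives $Q_0=-u^{-1}$, so (1) applies with $q=-u^{-1}$.

For (3), choose a primitive of $Q_i$. Up to signs, it and the cochains $a,a',a''$ solve the Maurer--Cartan equation of the required twisted complex.
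\end{proof}

\section{Twisted canonical bundles and their fillings}\label{sec:A}

\subsection{The open book}
For each edge take an annulus $A_e$, with core circle $\gamma_e$ and a vector field $\xi$ parallel to $\gamma_e$. At each vertex, cut the end circle of the waist annulus at two points, and cut the end circle of each leg annulus at one point. Glue the two arcs of the waist to the arcs of the legs, respecting $\xi$. We call these the \emph{gluing arcs}. The result is a closed oriented surface $\Sigma$, and the $\gamma_e$ form a pants decomposition of type $G$. The field $\xi$ has one saddle in each pair of pants. Let $F$ be the complement of small discs around the saddles, so that $F$ has a boundary circle $\partial_v$ for each vertex $v$.

Let $\tau_e$ be the positive Dehn twist along $\gamma_e$, and let $\tau_\partial$ be the product of the boundary twists. We define $M(\bn)$ to be the contact manifold with open book
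\begin{equation}
(F,\phi),\qquad \phi=\tau_\partial\prod_e\tau_e^{-n_e}.
\end{equation}

This is the manifold called $S(\{n_e\})$ in \cite[\S6.5]{PS22}. Indeed, identify the unit tangent and unit canonical bundles of $\Sigma$ using a hyperbolic metric. The rotations of $\xi$ are sections over the complement of the saddles. They are the pages of an open book with monodromy $\tau_\partial$, adapted to the connection contact form. Composing the monodromy with $\tau_e^{-n_e}$ reglues the torus over $\gamma_e$, fixing the canonical lift of $\gamma_e$ and shearing the fiber along it; compare \cite[Lemma 6.11]{PS22}. As there, the sign is such that a node of a divisor contributes $+1$ to $n_e$.

A \emph{graded filling} of $M=M(\bn)$ is a filling $U$ with a grading whose restriction to $F$ is given by $\xi$. For $\bn=\mathbf0$ this says that the grading extends the canonical one on $M$, since $H^1(M;\Z)\to H^1(F;\Z)$ is injective.

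\subsection{Existence of fillings}

\begin{proposition}\label{prop:fill}
For every $\bn$, the manifold $M(\bn)$ has a graded filling diffeomorphic to $[-1,1]\times M(\bn)$.
\end{proposition}

\begin{proof}
Choose the hyperbolic metric so that the $\gamma_e$ are geodesics. McDuff's Liouville domain $[-1,1]\times M(\mathbf0)$ has the contact manifold $M(\mathbf0)$ as one boundary component. The cylinder over a closed orbit of the geodesic flow is a Lagrangian with Legendrian boundary, and the Liouville form vanishes on it \cite{McD}, \cite[\S1]{CLMM}. Grade the domain by the Lagrangian plane field spanned by the interval direction and the geodesic vector field. This induces $\xi$ on the page. We modify the domain near the cylinder over each $\gamma_e$.

Choose coordinates $\theta\in\mathbb{R}/\Z$, $r\in[-1,1]$ and $|p|,|t|<\delta$ in which the cylinder is $\{p=t=0\}$. After adding an exact form supported in the interior, we may take the Liouville form to be $p\,d\theta+r\,dt$. After pushing the page slightly along the Reeb flow, we may assume that it contains $\{r=1,\ t=0\}$.

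Represent $\tau_e^{-n_e}$ by $\tau(\theta,p)=(\theta+h(p),p)$, where $h$ is monotone and $h'$ is even and supported in $|p|<\varepsilon$. Then
\begin{equation}
\tau^*(p\,d\theta)=p\,d\theta+df,\qquad f(p)=\int_{-\varepsilon}^p s\,h'(s)\,ds .
\end{equation}
The function $f$ vanishes for $|p|\ge\varepsilon$, and $|f|\le|n_e|\varepsilon$. Cut along $t=0$ and reglue by $\tau$. On the side $t\le0$, add $d(\chi(t)f(p))$ to the Liouville form, where $\chi=1$ near $0$ and $\chi=0$ near $-\delta$. The forms on the two sides now agree.

On the boundary $r=\pm1$ the characteristic direction is still $\partial_t$, and the new form takes the value $\pm1+\chi'f$ on it. For small $\varepsilon$ the boundary is therefore convex, with the same Reeb directions as before. At $r=1$ the monodromy has been composed with $\tau$. The plane field $\langle\partial_\theta,\partial_r\rangle$ agrees with the grading along the cylinder and is invariant under $\tau$, so the grading survives. Topologically, the modification is the product of an interval with a Dehn surgery.
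\end{proof}

\begin{remark}\label{rem:nofill}
The second boundary component cannot always be avoided. Let $Y$ be an elliptic surface with a fiber $D$ of type $I_N$, and let
\[
X=(Y\times\{0,\infty\})\cup(D\times\bP^1)\subset Y\times\bP^1 .
\]
Then $n_e=2$ on $N$ edges and $n_e=0$ on the others. Suppose that $M(\bn)$ has a graded filling with connected boundary. Attach $n_e$ Weinstein handles along parallel copies of each $\gamma_e$. This gives a graded filling of $M(\mathbf0)$ containing $N$ orthogonal classes of square $-2$. Cap it with a disc bundle in $K_\Sigma$. We get a closed symplectic four-manifold with torsion $c_1$, and these satisfy $b_2^-\le19$ \cite{Bau,Li}. So no such filling exists for $N\ge20$.
\end{remark}

\subsection{Linking discs and the monad}\label{sec:inputs}
Fix a graded filling $U$ and a class $b\in H^2(U;k^\times)$. A $B$-field multiplies the contribution of each disc by a weight that is multiplicative under gluing. It does not change any moduli spaces. The results quoted below thus hold with $B$-fields by the same proofs, and we use them in that form.

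Place stops along $F$ and along a page of some open book on each other boundary component. Let $\cA$ be the partially wrapped Fukaya category. Trivialize $b$ on $F$, put $\cB=\cW(F)$, and let $\iota:\cB\to\cA$ be the Orlov functor, which multiplies a Lagrangian by a small arc around the stop. Its image generates $\cD$. On modules, $\iota$ has a right adjoint $\iota^R$, and $T=\iota^R\iota$ is a monad on $\Ind\cB$. We use the following results.

\begin{itemize}
\item[(A)] The category $\cA$ is proper, because the stops are pages \cite[Lemma 3.44]{GPS1}. The category $\cB$ is smooth. If $U$ is Weinstein, then $\cA$ is smooth and $\cW(U)=\cA/\cD$ \cite[Corollary 1.19, Theorem 1.20]{GPS2}.
\item[(B)] If $\cA$ is smooth and proper, the image of $\cA$ in $\Prop(\cD)/\Perf(\cD)$ is the formal punctured neighborhood of infinity of $\cA/\cD$ \cite[Theorem 3.2]{Efi}. For $U$ Weinstein, this is the Rabinowitz Fukaya category of $U$ \cite[Theorem 1.1]{GGV}.
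\item[(C)] A page is a swappable stop. Hence $\iota$ is spherical, and there is an exact triangle
\begin{equation}\label{eq:triangle}
\Phi\xrightarrow{\ w\ }\id\longrightarrow T,
\end{equation}
where the second map is the unit and $\Phi$ is induced by the inverse monodromy \cite[Theorem 1.3]{Syl}.
\end{itemize}

In (C) the monodromy is graded so as to be the identity near $\partial F$. Two examples fix the conventions for shift and direction. For $U=F\times D^2$ one has $T=0$ and $\Phi=\id$. For a Lefschetz fibration with one vanishing cycle $\gamma$, one has $T=\Hom(-,\gamma)^\vee\otimes\gamma$, and $\Phi$ is the inverse twist.

The trivialization of $b$ on $F$ defines a class $\rho\in H^2(M,F;k^\times)=H^1(F,\partial F;k^\times)$. It records how the trivialization changes on going around the open book. Thus $\Phi$ is $\phi^{-1}$ followed by tensoring with the local system $\rho$. For nonzero scalars $\lambda=(\lambda_e)$, let $\rho_\lambda$ be obtained from the trivial local system by regluing along each $\gamma_e$ with the factor $\lambda_e$. Let $b_\lambda$ be its image in $H^2(M;k^\times)$.

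In Sections \ref{sec:page} and \ref{sec:descent} we assume that $b|_M=b_\lambda$. By the exact sequence of the pair $(M,F)$, we can then choose the trivialization so that $\rho=\rho_\lambda$.

\section{The page as a noncommutative curve}\label{sec:page}

Let $C$ be the curve obtained by gluing one copy $C_v$ of the coordinate axes for each vertex, using $x_{v',e}=x_{v,e}^{-1}$. Its components are projective lines $C_e$. Put $E_v=E$ and $E_e=k[x^{\pm1}]$. Inverting $x_{v,e}$ makes $E_v$ Morita equivalent to $E_e$, so these algebras define a sheaf of categories on $C$.

\subsection{Proper modules}
Let $\cF=\Prop\cB$. Since $\cB$ is smooth, $\cF\subset\cB$. Put $\cQ=\Ind\cF\subset\Ind\cB$, and let $\Psi:\Ind\cB\to\cQ$ be right adjoint to the inclusion. Let $\ell_e$ be an arc crossing $A_e$ from $\partial_v$ to $\partial_{v'}$, where $e$ goes from $v$ to $v'$.

\begin{proposition}\label{prop:page}
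There are equivalences
\begin{equation}
\cF\simeq\holim_{\sigma\in J(G)}\Perf E_\sigma,\qquad \cQ\simeq\holim_{\sigma\in J(G)}\Mod E_\sigma .
\end{equation}
The functor $\Psi$ sends a gluing arc at $v$ to an object supported at the triple point $v$. For a suitable grading of $\ell_e$, the object $N_e=\Psi(\ell_e)$ is a sheaf supported on $C_e$, and on the chart at either end it is one of the modules $\operatorname{coker}a_i$.
\end{proposition}

\begin{proof}
The gluing arcs cut $F$ into sectors $A_e$, which are annuli with one or two stops on each boundary circle. We have $\cW(A_e)\simeq\Perf\bP_e$, where $\bP_e$ is $C_e$ with an orbifold point of order two at each end where $e$ is a waist \cite{HKK,LP}. Under this equivalence the gluing arcs are the simple sheaves at the ends. The circle $\gamma_e$ with its local systems gives the other skyscraper sheaves, and $\ell_e$ is a line bundle. By sectorial descent \cite[Theorem 1.35]{GPS2}, $\cB$ is obtained from these categories by identifying the simple sheaves in pairs.

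So a proper module is a perfect complex on each $\bP_e$, together with an identification of the two complexes $\Hom(s,-)$ for each gluing arc $s$. Near a vertex, $\coprod_e\bP_e$ is described by the hereditary algebra
\[
H=k\langle a_0,a_2\rangle\times k[y]\times k[z],
\]
whose first factor is the path algebra of the $2$-cycle. Up to a common shift, the four functors $\Hom(s,-)$ are the components of $-\otimes_Hk^4$, where $k^4$ is $H$ modulo its arrows. Moreover $E=H\times_{k^4}k^2$. The first equivalence thus follows from Milnor patching:
\begin{equation}
\Perf E\simeq\Perf H\times_{\Perf k^4}\Perf k^2 .
\end{equation}
We recall the argument. On all modules the functor from left to right is fully faithful, since $E$ is a homotopy fiber product. Its right adjoint is conservative on bounded above objects, as one sees from their top cohomology. So a perfect object on the right comes from an $E$-module, which must be compact.

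The objects of $\cF$ are compact in $\holim\Mod E_\sigma$, and they generate it by the usual Thomason--Neeman argument. This gives the second equivalence.

Finally, $\cB$ is smooth Calabi--Yau of dimension one \cite{Gan}. Let $\nu^*:\cF\to\Perf\bP_e$ be the restriction. For $Y\in\Perf\bP_e$ and $P\in\cF$, Serre duality on $\bP_e$ gives
\[
\Hom_\cB(P,Y)=\Hom_\cB(Y,P[1])^\vee=\Hom_{\bP_e}(Y,\nu^*P[1])^\vee=\Hom_{\bP_e}(\nu^*P,Y\otimes\omega).
\]
Hence $\Psi(Y)=\nu_*(Y\otimes\omega)$. The remaining claims follow, because the four indecomposable projective $H$-modules restrict to the four modules $\operatorname{coker}a_i$.
\end{proof}

\subsection{The monodromy}

\begin{lemma}\label{lem:monodromy}
On $\cQ$ we have $\Phi\simeq(-\otimes L)[-4]$, where $L$ is a line bundle on $C$ of degree $n_e$ on $C_e$. If $\lambda=\mathbf1$, then $L=\cO(\sum n_ep_e)$ for some smooth points $p_e\in C_e$.
\end{lemma}

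\begin{proof}
Since $\xi$ has index $-1$ at each saddle, a chord going once around $\partial_v$ has degree $4$. Rotating the ends of $F$ gives an isotopy from $\tau_\partial$ to the identity that changes gradings by this amount. So $\tau_\partial$ acts as $[4]$.

The twist $\tau_e$ and the regluing by $\lambda_e$ are supported inside $A_e$. They act on the descent diagram, fixing the gluing arcs and the boundary chords between them. They also preserve $\gamma_e$ with each of its local systems. An autoequivalence of $\Perf\bP_e$ that fixes all simple sheaves is tensoring with a line bundle from $C_e$. The identifications on the gluing arcs trivialize this bundle at both ends. At an orbifold end the two arcs give the same trivialization, because the chords between them are fixed. The degree is one for $\tau_e$, by Seidel's exact triangle, and zero for the local system. These bundles glue to $L$. Finally, a degree one bundle on $\bP^1$ trivialized at $0$ and $\infty$ is $\cO(p)$ for a unique $p\ne0,\infty$.
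\end{proof}

By (A), $T$ sends $\cB$ into $\cF$. The functor $\Phi$ preserves $\cQ$ and its right orthogonal. By \eqref{eq:triangle} so does $T$, and therefore both commute with $\Psi$. In particular
\begin{equation}\label{eq:TN}
T(N_e)\simeq\Psi T(\ell_e)=T(\ell_e)\in\cF .
\end{equation}

\subsection{The map $w$ near the binding}
The next lemma is what makes the gluing parameters independent of the filling.

\begin{lemma}\label{lem:binding}
Let $e$ go from $v$ to $v'$. There are degree zero morphisms $r_v,r_{v'}:\phi^{-1}\ell_e\to\ell_e$, independent of $U$ and $b$, such that
\begin{equation}
T(\ell_e)\simeq\cone(r_v+\lambda_e\,r_{v'}).
\end{equation}
The morphism $r_v$ factors through a shift of a gluing arc at $v$, and similarly for $r_{v'}$.
\end{lemma}

\begin{proof}
Write $\ell=\ell_e$. We use the standard bases of chords and intersection points for morphisms between arcs \cite{HKK}. There is at most one basis element in each homotopy class of paths. We have $\phi^{-1}\ell\simeq\tau_e^{n_e}\ell[-4]$. The morphisms from $\tau_e^{n_e}\ell$ to $\ell$ are those of $\cW(A_e)$, in degrees $0$ and $1$, and chords winding $j\ge1$ times around $\partial_v$ or $\partial_{v'}$, in degree $4j$. So the two chords with $j=1$ form a basis $r_v,r_{v'}$ of $\Hom^0(\phi^{-1}\ell,\ell)$. Each passes the end of a gluing arc, and so factors through it. Viewed from $\phi^{-1}\ell$, which coincides with $\ell$ near $\partial F$, they are the short chords at the two ends.

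Attach a $1$-handle to $F$ joining $\partial_v$ to $\partial_{v'}$, away from $\ell$. Call the result $F'$ and the cocore $c$. Gluing $F'\times D^2$ to $U$ along $F$ gives a filling $U'$ of the open book $(F',\phi)$. The grading and $B$-field extend to $U'$, and we use primes for the corresponding functors.

The sector $(U',F')$ is the union of $(U,F)$ and the sector $F'\times\mathbb{C}$ with stops $F$ and $F'$. In the latter, the Orlov functor from $\cW(F)$ is an equivalence. The Orlov functor from $\cW(F')$ then becomes the Viterbo restriction $\pi:\cW(F')\to\cW(F)$, which is the quotient by $c$ \cite[\S11.1]{GPS2}. The gluing theorem \cite[Theorem 1.28]{GPS2}, which here needs only that $F$ is Weinstein, shows that $\cA\to\cA'$ is fully faithful, with $\iota'\simeq\iota\pi$. Hence $T'\simeq\pi^RT\pi$, and
\begin{equation}
T(\ell)\simeq\pi T'(\ell)\simeq\cone(\pi w'_\ell).
\end{equation}
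The functor $\pi$ respects homotopy classes of paths. So $\pi w'_\ell=t_vr_v+t_{v'}r_{v'}$, where $t_v$ and $t_{v'}$ are the coefficients of the two short chords in $w'_\ell$.

Let $m_v,m_{v'}$ be the shortest chords from $c$ to the two ends of $\ell$, and let $t$ be the coefficient of the identity in $w'_c:c\to c$. Naturality of $w'$ gives $w'_\ell\circ\Phi'(m)=m\circ w'_c$ for both chords. Compare the components in the homotopy class of $m$. Trivializing $\rho_\lambda$ on $\phi^{-1}\ell$ from the end at $v$, we obtain
\[
t_v=\pm t,\qquad t_{v'}=\pm\lambda_e^{\pm1}t .
\]
The signs depend only on conventions in $\cW(F')$. We absorb the outer signs into $r_v$ and $r_{v'}$, and we choose the direction of regluing in $\rho_\lambda$ so that the exponent is $+1$. Finally $t\ne0$, since otherwise $\ell$ would be a summand of the proper module $T(\ell)$.
\end{proof}

\section{Descent for $\RFuk$}\label{sec:descent}

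\subsection{Modules over the monad}
By the Barr--Beck theorem, $\cD$-modules are $T$-modules in $\Ind\cB$. Write $|Y|$ for the underlying object of a $T$-module $Y$, and $\iota$ for the free module functor. Since $|Y|$ is a retract of $T|Y|$, it lies in $\cQ$. The category $\cM=\Prop\cD$ consists of those $Y$ with $|Y|\in\cF$. Also $\iota P$ is a retract of $\iota TP$ for any $P\in\cB$, so $\iota(\cF)$ generates $\Perf\cD$. Thus $\RFuk(M;U,b)$ is
\begin{equation}
\cR=\cM/\langle\iota(\cF)\rangle .
\end{equation}

For $\sigma\in J(G)$, restriction to an open subset of $C$ gives a localization $\cQ\to\Mod E_\sigma$. Tensoring with $L$ preserves both its kernel and its local objects. By \eqref{eq:triangle} and Lemma \ref{lem:monodromy}, so does $T$. Hence $T$ induces compatible monads on the categories $\Mod E_\sigma$, and the free and forgetful functors commute with restriction. Let $\cM_\sigma$ be the category of $T$-modules with underlying object in $\Perf E_\sigma$, and put $\cR_\sigma=\cM_\sigma/\langle\iota E_\sigma\rangle$. Proposition \ref{prop:page} gives
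\begin{equation}\label{eq:Mlim}
\cM\simeq\holim_{\sigma\in J(G)}\cM_\sigma .
\end{equation}

Globally or on a chart, define a functor $S$ and a natural transformation $q$ by the triangle
\begin{equation}\label{eq:S}
\iota|Y|\longrightarrow Y\xrightarrow{\ q\ }SY .
\end{equation}
On underlying objects the first map is split by the unit. So $|q|=0$, and
\begin{equation}\label{eq:SL}
|SY|\simeq\Phi|Y|[2]\simeq|Y|\otimes L[-2].
\end{equation}

\begin{lemma}\label{lem:tower}
The following statements hold in $\cM$ and, with $\cR_\sigma$ in place of $\cR$, in each $\cM_\sigma$.
\begin{enumerate}
\item Every $Y$ has an exhaustive filtration with layers $\iota(|Y|\otimes L^j)[-2j]$, $j\ge0$. Hence $\Hom(Y,Y')$ is the limit of a tower with layers $\Hom(|Y|\otimes L^j,|Y'|)[2j]$.
\item $\Hom_\cR(Y,Y')=\colim_j\Hom(Y,S^jY')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $|q|=0$, the colimit of the $S^jY$ vanishes. So $Y$ is the colimit of the fibers of $Y\to S^jY$, which gives (1). The cones of $Y'\to S^jY'$ lie in the subcategory being killed, and $\colim_j\Hom(\iota P,S^jY')=0$ for every perfect $P$. This gives (2).
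\end{proof}

\begin{remark}\label{rem:cone}
On $\cA$, the triangle \eqref{eq:S} defines the twist of $\iota$, which is given by wrapping once around the open book \cite{Syl}. For $K,K'\in\cA$, the two descriptions in the proof combine to give
\[
\Hom_\cR(K,K')=\cone\Big(\holim_j\Hom_\cA(S^jK,K')\to\colim_j\Hom_\cA(K,S^jK')\Big).
\]
This is the cone of the continuation map from negative to positive wrapping; compare \cite{KS}. We do not use this formula below.
\end{remark}

\subsection{The local models}

\begin{proposition}\label{prop:local}
Choose a generator of $L$ on the chart $\sigma$. Then $\cM_\sigma\simeq\Perf B_\sigma$ for a DG algebra with $H^*B_\sigma=E_\sigma[q]$. The forgetful functor is $-\otimes_{B_\sigma}E_\sigma$, and $\cR_\sigma\simeq\Perf B_\sigma[q^{-1}]$.
\end{proposition}

\begin{proof}
We first lift a finitely generated projective $E_\sigma$-module $P$ to $\cM_\sigma$. The object $Y_0=\iota P$ has cohomology $P$ in degrees $0$ and $3$. Suppose that $Y_j$ has cohomology $P$ in degrees $0$ and $2j+3$. By projectivity and adjunction there is a map $\iota P[-2j-3]\to Y_j$ that is an isomorphism on $H^{2j+3}$. Its cone $Y_{j+1}$ has cohomology $P$ in degrees $0$ and $2j+5$. The colimit $\widetilde P$ of the $Y_j$ satisfies $|\widetilde P|=P$.

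By Lemma \ref{lem:tower}(1), the morphisms between lifts of two projectives $P$ and $P'$ consist of one copy of $\Hom(P,P')$ in each degree $0,-2,-4,\dots$. The degree zero part shows that lifts are unique and functorial in the homotopy category. So \eqref{eq:SL} gives a natural isomorphism $S\widetilde P\simeq\widetilde P[-2]$. Then $q$ becomes a central element of degree $-2$, and by \eqref{eq:S} it identifies each copy with the next. Hence $B_\sigma=\End(\widetilde E_\sigma)$ has cohomology $E_\sigma[q]$.

To see that $\widetilde E_\sigma$ generates, let $|Y|$ have Tor-amplitude $[a,0]$. If $a=0$, then $Y$ is a lift of a projective. Otherwise choose a surjection $P\to H^0|Y|$. It lifts to a map $\widetilde P\to Y$ by Lemma \ref{lem:tower}(1), and the cone has Tor-amplitude $[a,-1]$. We conclude by induction. The last claim holds because $\iota E_\sigma$ is the fiber of $q$ on $\widetilde E_\sigma$.
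\end{proof}

For a vertex $v$, the algebra $B_v$ is a marked algebra.

\begin{lemma}\label{lem:nonzero}
The invariant $\kappa$ of $B_v$ is nonzero.
\end{lemma}

\begin{proof}
Let $e$ be an edge at $v$, and let $N$ be the restriction of $N_e$ to $C_v$. Let $K$ be the part of its periodic resolution in degrees $[-4,0]$. Suppose that $\kappa=0$. By Lemma \ref{lem:rigid}(3), $K$ underlies a $T$-module. Its unit map is then split injective, so $w_K=0$.

By naturality, $w_N\in\Ext^4_E(N,N)$ maps to zero in $\Hom(K,N[4])$. This restriction map is injective, because the cone of $K\to N$ is a module placed in degree $-5$. So $w_N=0$, and $N$ is a summand of $TN$. But $TN$ is perfect by \eqref{eq:TN}, whereas $N$ is not.
\end{proof}

The units on $C_v$ are the nonzero constants. So there is a unique generator $s_v$ of $L|_{C_v}$ for which $\kappa=1$, and we use it from now on. Lemma \ref{lem:rigid}(1) identifies the forgetful functor of $\cM_v$ with $-\otimes_\Gamma E$. This functor determines the monad on $\Mod E$ and the triangle \eqref{eq:triangle}. The isomorphism $\Phi\simeq[-4]$ is then determined by the condition $\kappa=1$. Consequently the class
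\begin{equation}\label{eq:zeta}
\zeta_{v,e}=w_N\in\Ext^4_E(N,N),\qquad N=N_e|_{C_v},
\end{equation}
does not depend on $U$ or $b$. It is nonzero, by the last step of the preceding proof.

\subsection{The limit diagram and its parameters}
For an edge $e$ from $v$ to $v'$, write $s_{v'}=\beta_ex_{v,e}^{n_e}s_v$ on the overlap.

\begin{proposition}\label{prop:limit}
There is an equivalence $\cR\simeq\cC(\bn,\beta)$.
\end{proposition}

\begin{proof}
Filtered colimits commute with finite homotopy limits. So \eqref{eq:Mlim} and Lemma \ref{lem:tower}(2) show that $\cR\to\holim\cR_\sigma$ is fully faithful.

The functor $\cM_v\to\prod_{e\ni v}\cM_e$ inverts the central element $x+y+z$ of $H^*B_v$. It is therefore a Verdier quotient up to summands, and its kernel is generated by the cone of that element. The same holds for $\cR_v$. Such quotient functors are stable under base change, with the same kernel \cite[Appendix A.3]{CDH}. Hence
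\[
\cM\to\prod_e\cM_e\qquad\text{and}\qquad\holim\cR_\sigma\to\prod_e\cR_e
\]
are quotient functors too. It follows that the thick subcategory $\cR\subset\holim\cR_\sigma$ contains the kernel of the second functor and generates its target. So it is the whole limit.

By Lemma \ref{lem:rigid}(2), $\cR_v\simeq\cV$, with $u_v=-q^{-1}s_v$. Localizing gives two identifications of each $\cR_e$ with $\cE$, and both send $\widetilde E_e$ to the free module. The two coordinates are inverse to each other, and the $u_v$ transform as the $s_v$ do. These are the formulas \eqref{eq:gluing}.
\end{proof}

\begin{proposition}\label{prop:period}
We have $\beta_e=\epsilon_e\lambda_e^{-1}$, where $\epsilon_e\in k^\times$ does not depend on $U$, $b$ or $\lambda$.
\end{proposition}

\begin{proof}
Let $L_0$ be the line bundle of Lemma \ref{lem:monodromy} for $\lambda=\mathbf1$, and fix generators $s_v^0$ of it on the charts. Then $\Psi(\phi^{-1}\ell_e)=N_e\otimes L_0[-4]$. By \eqref{eq:TN} and Lemma \ref{lem:binding}, the maps
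\[
w:N_e\otimes L[-4]\to N_e\qquad\text{and}\qquad\Psi r_v+\lambda_e\Psi r_{v'}:N_e\otimes L_0[-4]\to N_e
\]
have isomorphic cones. These cones have cohomology sheaves only in degrees $0$ and $3$, and the endomorphism sheaf of $N_e$ is $\cO_{C_e}$. Scale the isomorphism to be the identity on $H^0$. On $H^3$ it gives an isomorphism $\theta:L|_{C_e}\to L_0|_{C_e}$, and functoriality of truncation gives
\[
w=(\Psi r_v+\lambda_e\Psi r_{v'})\circ\theta .
\]

Write $\theta(s_v)=\theta_vs_v^0$ and $\theta(s_{v'})=\theta_{v'}s_{v'}^0$, with $\theta_v,\theta_{v'}\in k^\times$. The map $\Psi r_{v'}$ factors through an object supported at $v'$, so it vanishes on $C_v$. Likewise $\Psi r_v$ vanishes on $C_{v'}$. Restricting to the two charts, we get
\[
\zeta_{v,e}=\theta_v\,\Psi r_v|_{C_v},\qquad \zeta_{v',e}=\lambda_e\theta_{v'}\,\Psi r_{v'}|_{C_{v'}} .
\]
The left sides are the fixed nonzero classes \eqref{eq:zeta}. So $\theta_v$ and $\lambda_e\theta_{v'}$ are independent of $U$, $b$ and $\lambda$. Finally $\beta_e$ is $\theta_{v'}/\theta_v$ times the corresponding constant for $L_0$.
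\end{proof}

\subsection{Generation by Lagrangians}

\begin{proposition}\label{prop:generation}
If $U$ is Weinstein, the image of $\cA$ split-generates $\cM$.
\end{proposition}

\begin{proof}
Let $K$ be a generator of $\cA$, and let $\bar K\in\cM$ be its restriction to $\cD$. Given $Y\in\cM$, let $Y^+$ be the induced $\cA$-module, and put $R=\Hom(K,Y^+)$. Since $\cA$ is smooth, $Y^+$ lies in the thick subcategory generated by $K\otimes_kR$. So $Y$ lies in the one generated by $\bar K\otimes_kR$.

The left $\cB$-module $\Hom(K,\iota-)$ is proper, so it is corepresented by some $K_0\in\cB$. By Lemma \ref{lem:tower}(1), $R$ is filtered with layers $\Hom_\cB(K_0,|Y|\otimes L^j)[-2j]$. The object $K_0$ is built from finitely many sheaves on the curves $\bP_e$. Hence $\Hom_\cB(K_0,|Y|\otimes L^j)$ is finite-dimensional and lies in a range of degrees independent of $j$. So $H^*R$ is bounded below and finite-dimensional in each degree.

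Lemma \ref{lem:tower}(1) also shows that morphism complexes in $\cM$ are bounded above. Therefore any morphism from $\bar K\otimes R=\bigoplus_i\bar K\otimes H^i(R)[-i]$ to an object of $\cM$ factors through finitely many summands. It thus vanishes in $\Mod\cD/\langle\bar K\rangle$, where $\langle\bar K\rangle\subset\cM$ is the thick subcategory generated by $\bar K$. By the calculus of fractions, this quotient has no nonzero morphisms from shifts of $\bar K\otimes R$ to $Y$. So the identity of $Y$ vanishes there, and $Y\in\langle\bar K\rangle$.
\end{proof}

Propositions \ref{prop:limit}, \ref{prop:period} and \ref{prop:generation}, together with (A) and (B), give the following result.

\begin{theorem}\label{thm:summary}
Let $G$ be a finite connected trivalent graph without loops, and let $\bn$ be arbitrary. There are scalars $\epsilon_e\in k^\times$ such that, for every graded filling $U$ of $M=M(\bn)$ and every $b$ with $b|_M=b_\lambda$,
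\begin{equation}
\RFuk(M;U,b)\simeq\cC\big(\bn,(\epsilon_e\lambda_e^{-1})\big).
\end{equation}
If $U$ is Weinstein, this is the Rabinowitz Fukaya category of \cite{GGV}, twisted by $b$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\beta$ from Proposition \ref{prop:B}, put $\lambda_e=\epsilon_e/\beta_e$, and let $b_X=b_\lambda$. Parts (1) and (3) follow from Theorem \ref{thm:summary}. The filling of Proposition \ref{prop:fill} retracts onto $M$, so $b_X$ extends over it. The Weinstein fillings in (2) are constructed in Section \ref{sec:complement}.
\end{proof}

\begin{remark}
The twisted periodicity predicted in \cite{PS22} is visible in the proof. By \eqref{eq:SL}, the functor $\Lambda=S[2]$ acts on underlying objects by tensoring with $L$. Geometrically this is the multitwist $\prod_e\tau_e^{n_e}$, combined with $\rho_\lambda$. The continuation map $q$ gives an isomorphism $\id\simeq\Lambda[-2]$ on $\cR$, and on each chart it is $-u^{-1}$.
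\end{remark}

\begin{remark}\label{rem:bfield}
An isomorphism $\id\simeq[2]$ on $\cC(\bn,\beta)$ gives compatible central units of degree two on the charts. It therefore trivializes the line bundle with transition functions \eqref{eq:gluing}. For $\Dsing(X)$ this bundle is $\mathcal{E}xt^1(\Omega_X,\cO_X)$; see the proof of \cite[Lemma 4.15]{PS22}. Suppose that $\bn=\mathbf0$ but this bundle is nontrivial, so that $X$ is not $d$-semistable. Then $\Dsing(X)$ is not $2$-periodic. For $b=0$, on the other hand, $L$ is trivial and $\RFuk(M;U,0)$ is $2$-periodic. So the $B$-field is necessary.
\end{remark}

\section{Nodal divisors in K3 and abelian surfaces}\label{sec:nodal}

\subsection{The complement as a graded filling}\label{sec:complement}

\begin{lemma}\label{lem:complement}
Let $V$ and $Z$ be as in Theorem \ref{thm:nodal}(2), where $Z$ may also be smooth. Then $V\setminus Z$ is a graded Weinstein filling of some $M(\bn)$, with $n_e=1$ on the vanishing cycles and $n_e=0$ elsewhere.
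\end{lemma}

\begin{proof}
Choose a smooth curve $\Sigma\in|Z|$ transverse to $Z$. The pencil through $Z$ and $\Sigma$ gives an open book on the boundary of the affine surface $V\setminus Z$. Its page is $\Sigma$ with discs around the base points removed. Its monodromy is $\tau_\partial$ times the inverse twists along the vanishing cycles of $Z$; see \cite{Gay} and \cite[\S6.7]{PS22}. The holomorphic volume form grades the page by a one-form with simple zeros at the base points, that is, by a vector field $\xi'$ with saddles there. The vanishing cycles bound Lagrangian discs, so their winding numbers are zero.

By ampleness and adjunction, the vanishing cycles cut $\Sigma$ into pieces of negative Euler characteristic. As they are nonseparating, they extend to a pants decomposition by nonseparating curves, whose graph has no loops. By Poincar\'e--Hopf, each piece contains as many base points as pairs of pants. Move the base points within the pieces to the saddles of $\xi$. Then $\xi'$ differs from $\xi$ by a class in $H^1(\Sigma;\Z)$ that vanishes on the vanishing cycles. This class is dual to a union of loops in the pieces. Pushing a saddle around a loop changes the vector field by the dual class, up to sign. So further pushes within the pieces turn $\xi'$ into $\xi$. All these moves commute with the monodromy.
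\end{proof}

We can now finish Theorem \ref{thm:main}(2). Suppose that all $n_e\le0$. There is a K3 surface containing a smooth, ample, base point free curve of the same genus as $\Sigma$. The complement is a graded Weinstein filling of $M(\mathbf0)$ with finite $H_1$. Attach $-n_e$ Weinstein handles along parallel copies of each $\gamma_e$. The grading extends, because $\gamma_e$ has winding number zero. We obtain a graded Weinstein filling $U$ of $M(\bn)$ with
\[
H^3(U,M;k^\times)=H_1(U;\Z)\otimes k^\times=0 .
\]
So $b_X$ extends over $U$.

\subsection{Localization at the nodes}

\begin{proof}[Proof of Theorem \ref{thm:nodal}]
We treat both parts together, with $\bn=\mathbf0$ in part (1). Apply Theorem \ref{thm:summary} with $b=0$ and $\lambda=\mathbf1$, using Lemma \ref{lem:complement} in part (2). We get $\RFuk(U)\simeq\cC(\bn,\beta)$, where the $u_v$ are local generators of $L=\cO(\sum n_ep_e)$. Let $\Lambda$ be tensoring with $L$, as in \cite[\S4.4]{PS22}. The $u_v$ give the isomorphism $\id\simeq\Lambda^{-1}[2]$. Let $\eta$ be the canonical section of $L$. Inverting $\eta$ kills the skyscraper sheaves at its zeros. As in Proposition \ref{prop:limit}, the quotient is the limit of the diagram with these points deleted.

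Consider a chart, with the planes $x_{v,e}=p_e$ through these points removed. For distinct edges $e,e'$ at $v$ with $n_e=1$, the substitution
\[
x_{v,e'}\longmapsto(1-x_{v,e}/p_e)\,x_{v,e'}
\]
preserves each sheet of $\{xyz=0\}$ and fixes the axes pointwise. It divides $u_v$ by $1-x_{v,e}/p_e$. Together with the constants, these factors generate the units on the punctured chart. So, using these substitutions and rescalings of the coordinates, we can arrange that $u_v=\eta$ for every $v$. The gluings become $(x,u)\mapsto(\alpha_ex^{-1},u)$.

Choose $c\in k^\times$ whose power by the number of vertices is $\prod_e\alpha_e$. Since $G$ is connected, there are scalars $t_{v,e}$ with $t_{v,e}t_{v',e}=\alpha_e$ on each edge and $\prod_{e\ni v}t_{v,e}=c$ at each vertex. Rescaling by them makes every $\alpha_e=1$ and changes all the $u_v$ by the same factor. We have reached the diagram for $\cC(\mathbf0,\mathbf1)=\Fuk(\Sigma)$, with one point deleted from each edge having $n_e=1$. The skyscraper sheaf at such a point is the curve $\gamma_e$ with a rank one local system \cite{PS21}. This proves both parts.
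\end{proof}

\begin{thebibliography}{AAEKO}

\bibitem[AAEKO]{AAEKO} M. Abouzaid, D. Auroux, A. Efimov, L. Katzarkov, and D. Orlov, \emph{Homological mirror symmetry for punctured spheres}, J. Amer. Math. Soc. 26 (2013).

\bibitem[Bau]{Bau} S. Bauer, \emph{Almost complex 4-manifolds with vanishing first Chern class}, J. Differential Geom. 79 (2008).

\bibitem[BD]{BD} I. Burban and Y. Drozd, \emph{Non-commutative nodal curves and derived tame algebras}, arXiv:1805.05174.

\bibitem[BKK]{BKK} H. Bae, J. Kang, and S. Kim, \emph{Rabinowitz Floer homology for Legendrian submanifolds in prequantization bundles}, arXiv:2606.31674.

\bibitem[CDH+]{CDH} B. Calm\`es et al., \emph{Hermitian K-theory for stable $\infty$-categories II: Cobordism categories and additivity}, arXiv:2009.07224.

\bibitem[Chr]{Chr} M. Christ, \emph{Cluster theory of topological Fukaya categories}, arXiv:2209.06595.

\bibitem[CLMM]{CLMM} K. Cieliebak, O. Lazarev, T. Massoni, and A. Moreno, \emph{Floer theory of Anosov flows in dimension three}, arXiv:2211.07453.

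\bibitem[Efi]{Efi} A. Efimov, \emph{Categorical formal punctured neighborhood of infinity, I}, arXiv:1711.00756.

\bibitem[Gan]{Gan} S. Ganatra, \emph{Symplectic cohomology and duality for the wrapped Fukaya category}, arXiv:1304.7312.

\bibitem[Gay]{Gay} D. Gay, \emph{Open books and configurations of symplectic surfaces}, Algebr. Geom. Topol. 3 (2003).

\bibitem[GG]{GG} Y. Gao and Z. Gao, \emph{Koszul duality for boundary categories}, arXiv:2611.02080.

\bibitem[GGV]{GGV} S. Ganatra, Y. Gao, and S. Venkatesh, \emph{Rabinowitz Fukaya categories and the categorical formal punctured neighborhood of infinity}, arXiv:2212.14863.

\bibitem[GPS20]{GPS1} S. Ganatra, J. Pardon, and V. Shende, \emph{Covariantly functorial wrapped Floer theory on Liouville sectors}, Publ. Math. IH\'ES 131 (2020).

\bibitem[GPS24]{GPS2} S. Ganatra, J. Pardon, and V. Shende, \emph{Sectorial descent for wrapped Fukaya categories}, J. Amer. Math. Soc. 37 (2024).

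\bibitem[GS]{GS} B. Gammage and V. Shende, \emph{Mirror symmetry for very affine hypersurfaces}, Acta Math. 229 (2022).

\bibitem[HK]{HK} P. Hacking and A. Keating, \emph{Homological mirror symmetry for projective K3 surfaces}, arXiv:2503.05680.

\bibitem[HKK]{HKK} F. Haiden, L. Katzarkov, and M. Kontsevich, \emph{Flat surfaces and stability structures}, Publ. Math. IH\'ES 126 (2017).

\bibitem[Jef]{Jef} M. Jeffs, \emph{Mirror symmetry and Fukaya categories of singular hypersurfaces}, arXiv:2012.09764.

\bibitem[KS]{KS} T. Kuwagaki and V. Shende, \emph{Adjoints, wrapping, and morphisms at infinity}, preprint, 2023.

\bibitem[Li]{Li} T.-J. Li, \emph{Quaternionic bundles and Betti numbers of symplectic 4-manifolds with Kodaira dimension zero}, Int. Math. Res. Not. (2006).

\bibitem[LP]{LP} Y. Lekili and A. Polishchuk, \emph{Auslander orders over nodal stacky curves and partially wrapped Fukaya categories}, arXiv:1705.06023.

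\bibitem[LU]{LU} Y. Lekili and K. Ueda, \emph{On homological mirror symmetry for the complement of a smooth ample divisor in a K3 surface}, preprint, 2021.

\bibitem[McD]{McD} D. McDuff, \emph{Symplectic manifolds with contact type boundaries}, Invent. Math. 103 (1991).

\bibitem[PS21]{PS21} J. Pascaleff and N. Sibilla, \emph{Fukaya categories of higher-genus surfaces and pants decompositions}, arXiv:2103.03366.

\bibitem[PS22]{PS22} J. Pascaleff and N. Sibilla, \emph{Singularity categories of normal crossings surfaces, descent, and mirror symmetry}, arXiv:2208.03896.

\bibitem[Sal]{Sal} F. Salmoiraghi, \emph{Surgery on Anosov flows using bi-contact geometry}, arXiv:2104.07109.

\bibitem[Sei]{Sei} P. Seidel, \emph{$A_\infty$-subalgebras and natural transformations}, Homology Homotopy Appl. 10 (2008).

\bibitem[Syl]{Syl} Z. Sylvan, \emph{Orlov and Viterbo functors in partially wrapped Fukaya categories}, arXiv:1908.02317.

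\end{thebibliography}

\end{document}
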